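\documentclass[12pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\eref}[1]{(\ref{e.#1})}
\newcommand{\pref}[1]{Proposition \ref{p.#1}}
\newcommand{\tref}[1]{Theorem \ref{t.#1}}
\newcommand{\lref}[1]{Lemma \ref{l.#1}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title[Dimensional reduction in the single-source sandpile]{Dimensional reduction in the single-source Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that, near its boundary, every central slice of the single-source Abelian sandpile on background $2d-2$ is a sandpile of lower dimension.  The reduction is an exact identity of toppling functions, and it holds in every dimension on an annulus of macroscopic width.  This is a version of the dimensional reduction conjecture of Fey, Levine, and Peres in which the lower dimensional pile is driven from a central cube.  The proof combines an integer form of inf-convolution with a dead core estimate and an explicit planar barrier.
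\end{abstract}

\maketitle

\section{Introduction}

This article studies the solution of a discrete obstacle problem.  Given integers $d \geq 2$ and $n \geq 2$, let $u : \Z^d \to \N = \{0,1,2,\dots\}$ be the point-wise least function with
\begin{equation}
  \label{e.fde}
  \Delta u + n \delta_0 \leq 1 \quad \mbox{in } \Z^d.
\end{equation}
Here $\Delta u(x) = \sum_{y \sim x} (u(y) - u(x))$, and $\delta_0$ is the indicator of the origin.  For the real-valued problem, the restriction of the solution to a coordinate hyperplane does not solve the same equation in one dimension fewer, because the second derivative in the missing direction is left over.  We show that the integer-valued solution behaves differently.  Near the boundary of its support, its restriction solves the lower dimensional problem with no error at all.

The function $u$ counts topplings in the single-source Abelian sandpile.  Put $2d-2$ chips on each site of $\Z^d$, add $n$ more at the origin, and let any site with at least $2d$ chips topple by passing one chip to each neighbor.  By the least action principle \cite{Fey-Levine-Peres}, the site $x$ topples $u(x)$ times and the final configuration is
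\begin{equation*}
  s = 2d - 2 + n \delta_0 + \Delta u.
\end{equation*}
No higher constant background stabilizes.  The sites that topple form a cube $\{ |x|_\infty < R \}$ \cite{Fey-Redig}, and the integer $R$ is of order $n^{1/d}$ \cite{Fey-Levine-Peres}.

Much is known about the patterns in planar sandpiles.  Pegden and Smart \cite{Pegden-Smart-1} showed that the scaling limit of the sandpile solves an elliptic equation.  Levine, Pegden, and Smart \cite{Levine-Pegden-Smart-1,Levine-Pegden-Smart-2} described this equation on $\Z^2$ by an Apollonian circle packing and attached a periodic pattern to each circle.  Pegden and Smart \cite{Pegden-Smart-2} then proved that these patterns are stable.  No such classification is available for $d \geq 3$.

Yet the planar patterns are seen in higher dimensions.  Liu, Kaplan, and Gray \cite{Liu-Kaplan-Gray} observed that central cross sections of sandpiles look like sandpiles of lower dimension.  Fey, Levine, and Peres \cite{Fey-Levine-Peres} turned this into a conjecture about \eref{fde}, which is also discussed in the survey \cite{Levine-Propp}.  It predicts that, outside a central cube whose side is a fixed fraction of $R$, and up to a lower dimensional set of defects, the slice $s(\cdot,0) - 2$ coincides with a single-source pile in $\Z^{d-1}$ on background $2d-4$.

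The closest earlier result is due to Bou-Rabee \cite{Bou-Rabee}.  He proved exact dimensional reduction for a different initial condition, $2d$ chips on every site of a finite cube, by induction along the parallel toppling process.  A bound on the first differences of the toppling function is central to his argument.  He suggested that for the single source this bound holds away from the origin, and left that case open.

We prove such a bound in \tref{derivative} and deduce a reduction theorem for central slices of every dimension.  We write points of $\Z^d$ as $(x,z) \in \Z^k \times \Z^{d-k}$.

\begin{theorem}
  \label{t.main}
  There are universal constants $c, C > 0$ such that the following hold whenever $1 \leq k < d$ and $R \geq C d^4$.  Define the slice $v : \Z^k \to \N$ and the core $Q \subseteq \Z^k$ by
  \begin{equation*}
    v(x) = u(x,0) \quad \mbox{and} \quad Q = \{ x \in \Z^k : |x|_\infty \leq (1 - c d^{-4}) R \}.
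  \end{equation*}
  \begin{enumerate}
  \item The slice $v$ is the point-wise least function $w : \Z^k \to \N$ with
    \begin{equation*}
      \begin{cases}
        \Delta w \leq 1 & \mbox{in } \Z^k \setminus Q \\
        w = v & \mbox{in } Q.
      \end{cases}
    \end{equation*}
  \item Let $s' = 2k - 2 + \Delta v$ be the corresponding $k$-dimensional configuration.  There is a set $J \subseteq \Z^k$ such that, for all $x \in \Z^k \setminus Q$,
    \begin{equation*}
      s(x,0) = \begin{cases} s'(x) + 2(d-k) & \mbox{if } x \notin J \\ s'(x) & \mbox{if } x \in J \end{cases}
      \quad \mbox{and} \quad \Delta (v - 1_J)(x) \leq 1.
    \end{equation*}
  \item There is a $\mu : \Z^k \to \N$ supported in $Q$ such that the toppling function $w$ of the configuration $2k - 2 + \mu$ on $\Z^k$ satisfies $0 \leq v - w \leq R$ in $\Z^k \setminus Q$.
  \end{enumerate}
\end{theorem}

Part (1) is the main assertion.  Start with $2k-2$ chips on each site of $\Z^k$, fire each $x \in Q$ exactly $v(x)$ times, and let the other sites topple by the $k$-dimensional rule.  Then every site topples exactly as often as it does in the $d$-dimensional pile.

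Part (2) transfers this to heights.  Outside $Q$ we have $0 \leq s' \leq 2k-1$, so for $d \geq 2k$ the configuration $s'$ is the remainder of $s(\cdot,0)$ modulo $2(d-k)$.  For example, color the central plane of the four dimensional pile by height modulo $4$.  Outside $Q$, the picture is a planar sandpile with no exceptional sites.

In part (3) the prescribed firings are replaced by an ordinary source.  Since the natural scale of $v$ is $R^2$, the error vanishes in the scaling limit.

For $k = 2$, the theorem brings a macroscopic part of the central plane of the $d$-dimensional pile within the scope of the planar theory.  The slice $v$ is recurrent on the toppled part of the annulus.  This is the condition on $v$ under which the stability theorem of \cite{Pegden-Smart-2} turns closeness to an Apollonian odometer into agreement with its pattern.

\tref{main} falls short of the original conjecture in two respects, and we do not prove that conjecture as stated.  The first is the set $J$, on which the heights are too low by a constant.  We show that $J$ can be untoppled in the $k$-dimensional pile, but not that it is small.

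\begin{problem}
  Show that $J \subseteq Q$ when $c$ is small enough, depending on $d$.
\end{problem}

The second is that the lower dimensional pile is driven from all of $Q$.  Our argument says nothing about how the source is distributed there.

\begin{problem}
  Decide whether $\mu$ in part (3) can be taken to be a point mass.
\end{problem}

Three ideas go into the proof.  First, an inf-convolution in some of the variables, with a kernel of curvature one, preserves the inequality $\Delta u \leq 1$.  Integrality is essential here.  The slice therefore solves the lower dimensional problem wherever it agrees with its inf-convolution.  Second, the obstruction to this agreement has finite range: if it is small on a hyperplane parallel to a face of the cube, then it vanishes identically closer to the face.  Third, an explicit planar barrier and a concavity argument show that the pile is flat near each face, which supplies the required hyperplane.

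\section{Preliminaries}

\subsection{Notation}

We write $\Delta_i$ for the second difference in the $i$th coordinate.  The Laplacians in groups of variables $x$ and $z$ are $\Delta_x$ and $\Delta_z$.  For a set $S$ of sites, $\partial S$ is the set of sites outside $S$ with a neighbor in $S$, and $\out_S(x)$ is the number of neighbors of $x$ outside $S$.  The letters $c$ and $C$ stand for positive constants that depend on neither $d$ nor $n$.  We use throughout the function $q : \Z \to \N$ given by
\begin{equation*}
  q(t) = \begin{cases} \tfrac12 t (t+1) & \mbox{if } t \geq 0 \\ 0 & \mbox{if } t < 0. \end{cases}
\end{equation*}
Its second difference is $1$ for $t \geq 0$ and $0$ for $t < 0$.  The second difference of $t \mapsto q(|t|)$ is $1$ for $t \neq 0$ and $2$ at $t = 0$.

\subsection{Recurrent functions}

\begin{definition}
  A function $w : \Z^k \to \Z$ is \emph{stable} in $X \subseteq \Z^k$ if $\Delta w \leq 1$ in $X$.  It is \emph{recurrent} in $X$ if, in addition, each finite non-empty $S \subseteq X$ contains a site $x$ with $\Delta w(x) + \out_S(x) \geq 2$.
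\end{definition}

Since $\Delta(w - 1_S) = \Delta w + \out_S$ on $S$, recurrence means that no finite set can be untoppled without losing stability.  This is Dhar's criterion \cite{Dhar}.  The following two comparison principles are standard.

\begin{lemma}
  \label{l.minimum}
  If $w$ is stable and $o$ is recurrent in a finite set $X$, and $o \leq w$ on $\partial X$, then $o \leq w$ in $X$.
\end{lemma}

\begin{proof}
  Otherwise the set $S$ on which $o - w$ attains its maximum over $X \cup \partial X$ lies in $X$.  On $S$ we have $\Delta o + \out_S \leq \Delta w \leq 1$, which contradicts recurrence.
\end{proof}

\begin{lemma}
  \label{l.least}
  Let $X \subseteq \Z^d \setminus \{ 0 \}$ and $w : X \cup \partial X \to \N$.  Suppose that $u \leq w$ on $\partial X$, and that $\Delta w(x) \leq 1$ at each $x \in X$ with $w(x) < u(x)$.  Then $u \leq w$ in $X$.
\end{lemma}

\begin{proof}
  Let $\tilde u = \min \{ u, w \}$ in $X$ and $\tilde u = u$ elsewhere.  Then $\tilde u \leq u$ everywhere and $\tilde u \leq w$ on $X \cup \partial X$.  Hence $\Delta \tilde u \leq \Delta u$ where $\tilde u = u$, and $\Delta \tilde u \leq \Delta w \leq 1$ at the remaining sites.  So $\tilde u$ satisfies \eref{fde}, and minimality gives $\tilde u = u$.
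\end{proof}

\subsection{Monotonicity}

By uniqueness, $u$ is invariant under permutations and sign changes of the coordinates.  Monotonicity statements like the next one appear in \cite{Babai-Gorodezky,Aleksanyan-Shahgholian}, and the lower bound on the axis appears for $d = 2$ in \cite{Kalinin}.  We include the short proof.

\begin{lemma}
  \label{l.monotone}
  The function $u$ is non-increasing in each $|x_i|$, and
  \begin{equation*}
    u(x) \geq u(|x|_1 e_1) \geq q(R - 1 - |x|_1) \quad \mbox{for all } x \in \Z^d.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\pi$ be the reflection in a hyperplane $\{ x_1 = t + \tfrac12 \}$ or $\{ x_1 - x_2 = t \}$, where $t \in \N$.  Let $X$ be the set of sites with $x_1 > t + \tfrac12$ or $x_1 - x_2 > t$, respectively.  Put $w = u \circ \pi$ in $X$ and $w = u$ on $\partial X$.  Suppose $x \in X$ and $w(x) < u(x)$.  A neighbor of $x$ outside $X$ is either fixed by $\pi$ or equal to $\pi x$.  In both cases $w \leq u \circ \pi$ at that neighbor, so $\Delta w(x) \leq \Delta u(\pi x) \leq 1$.  \lref{least} gives $u \leq u \circ \pi$ in $X$.

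  It follows that $u(x) \geq u(x + e_1)$ when $x_1 \geq 0$, and that $u(x) \geq u(x + e_1 - e_2)$ when $x_1 \geq x_2$.  The first inequality is the stated monotonicity.  By symmetry and the second, moving all the other coordinates of $x$ into the largest one gives $u(x) \geq u(|x|_1 e_1)$.

  Finally, suppose $u(t e_1) < q(R - 1 - t)$ for some $t \geq 0$.  Then $t < R - 1$, and $u(x) \leq q(R - 1 - x_1)$ on the hyperplane $\{ x_1 = t \}$.  \lref{least} extends this bound to $\{ x_1 > t \}$.  This gives $u((R-1) e_1) = 0$, contrary to the definition of $R$.
\end{proof}

\subsection{Toppling cutoff}

On background $h$, the right-hand side of \eref{fde} becomes $2d - 1 - h$.  Adding a multiple of $\tfrac12 x_1 (x_1 + 1)$ converts local statements from one cutoff to another, so our notion of recurrence corresponds to the one in \cite{Pegden-Smart-2}.  This change does not preserve the constraint $u \geq 0$, and different backgrounds give different single-source problems.  The arguments of Section \ref{s.stability} work for every $h \leq 2d-2$.  Those of Sections \ref{s.barrier} and \ref{s.flat} use $h = 2d - 2$.

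\section{Slice Stability}
\label{s.stability}

This section contains the mechanism behind dimensional reduction.  For $z \in \Z^m$, let
\begin{equation*}
  \varphi(z) = q(|z_1|) + \cdots + q(|z_m|).
\end{equation*}
Given $w : \Z^k \times \Z^m \to \Z$ such that $w(x,z) + \varphi(z) \to \infty$ as $|z| \to \infty$ for each $x$, define
\begin{equation*}
  w^{(k)}(x) = \min_{z \in \Z^m} \big( w(x,z) + \varphi(z) \big).
\end{equation*}
When $m = 0$ this is $w$ itself.  The operation is a partial inf-convolution, a standard tool in the theory of viscosity solutions \cite{Crandall-Ishii-Lions}.  For real-valued functions it would raise an upper bound on the Laplacian by about $m$.  For integer-valued functions it costs nothing.

\begin{lemma}
  \label{l.convolution}
  If $w$ is stable in $\Z^{k+m}$, then $w^{(k)}$ is stable in $\Z^k$.
\end{lemma}

\begin{proof}
  Fix $x \in \Z^k$, and among the minimizers of $f = w(x,\cdot) + \varphi$ choose $z$ with $|z|_1$ largest.  Each neighbor $z'$ of $z$ with $|z'|_1 > |z|_1$ satisfies $f(z') \geq f(z) + 1$, since $f$ is integer-valued.  In the $i$th direction there is one such neighbor if $z_i \neq 0$, and there are two if $z_i = 0$.  In both cases
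  \begin{equation*}
    \Delta_i f(z) \geq \Delta_i \varphi(z).
  \end{equation*}
  Thus $\Delta_z w(x,z) \geq 0$, and so $\Delta_x w(x,z) \leq 1$.  The function $w(\cdot,z) + \varphi(z)$ lies above $w^{(k)}$ and agrees with it at $x$.  Hence $\Delta w^{(k)}(x) \leq 1$.
\end{proof}

In particular, each $u^{(k)}$ is stable.  These functions are also non-negative and symmetric, and they vanish where $|x|_\infty \geq R$.  In dimension one, summing the inequality $\Delta u^{(1)} \leq 1$ twice gives
\begin{equation}
  \label{e.upper}
  u^{(1)}(t) \leq q(R - t) \quad \mbox{for all } t \in \Z.
\end{equation}

The lemma also explains the phenomenon at the level of the scaling limit, although we do not use this below.  Let $\Gamma_d$ be the set of real symmetric $d \times d$ matrices $A$ for which some stable $w : \Z^d \to \Z$ satisfies $w(x) \geq \tfrac12 x \cdot A x - o(|x|^2)$.  Up to the choice of cutoff, this set determines the limiting equation of \cite{Pegden-Smart-1}.  The equation ignores any concavity smaller than one in a decoupled direction.

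\begin{proposition}
  If $-1 < t \leq 0$, then the block diagonal matrix $A \oplus t$ lies in $\Gamma_d$ if and only if $A \in \Gamma_{d-1}$.
\end{proposition}

\begin{proof}
  A witness for $A$, extended constantly in the last variable, is a witness for $A \oplus t$.  Conversely, let $w$ be a witness for $A \oplus t$.  For $0 < \ep < \tfrac12 (1+t)$ there is a constant $C_\ep$ with
  \begin{equation*}
    w(x,z) + q(|z|) \geq \tfrac12 x \cdot A x - \ep |x|^2 + \big( \tfrac12 (1+t) - \ep \big) z^2 - C_\ep.
  \end{equation*}
  So $w^{(d-1)}$ is well defined, and by \lref{convolution} it is a witness for $A$.
\end{proof}

To apply \lref{convolution} to the slice, we must show that the minimum defining $u^{(k)}$ is attained at $z = 0$.  Writing points as $(x,z) \in \Z^{d-1} \times \Z$, let
\begin{equation*}
  F(x,z) = u(x,z) + q(z) \quad \mbox{for } z \geq 0.
\end{equation*}
We would like $F$ to be non-decreasing in $z$.  The next lemma shows that any failure of this dies out within a finite distance, as in dead core problems for elliptic equations.  Where $F$ decreases, the kernel frees one unit of Laplacian, which we spend on a barrier in the $x_1$ direction.

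\begin{lemma}
  \label{l.deadcore}
  Let $a \geq 0$ and $b$ be integers.  If the inequality
  \begin{equation}
    \label{e.drop}
    F(x,z) - F(x,z') \leq q(b - x_1) \quad \mbox{for all } 0 \leq z \leq z'
  \end{equation}
  holds whenever $x_1 = a$, then it holds whenever $x_1 \geq a$.  In particular, $F(x,\cdot)$ is non-decreasing when $x_1 \geq \max \{ a, b \}$.
\end{lemma}

\begin{proof}
  Define $w : \Z^d \to \Z$ by
  \begin{equation*}
    w(x,z) = q(b - x_1) - q(|z|) + \min_{z' \geq |z|} F(x,z').
  \end{equation*}
  Then $w \geq 0$, and \eref{drop} holds at $x$ if and only if $u(x,\cdot) \leq w(x,\cdot)$.  By \lref{least} with $X = \{ x_1 > a \}$, it suffices to show that $\Delta w \leq 1$ wherever $w < u$.

  Suppose $w(x,z) < u(x,z)$, and let $z'$ be the largest minimizer in the definition of $w(x,z)$.  The choice $z' = |z|$ would give $w(x,z) \geq u(x,z)$, so $z' \geq |z| + 1$.  Therefore
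  \begin{equation*}
    F(x,z'-1) \geq F(x,z') \quad \mbox{and} \quad F(x,z'+1) \geq F(x,z') + 1.
  \end{equation*}
  Since $\Delta q(z') = 1$, we get $\Delta_z u(x,z') \geq 0$, and hence $\Delta_x u(x,z') \leq 1$.  Now consider
  \begin{equation*}
    \tilde w(y,t) = q(b - y_1) - q(|t|) + F(y,z').
  \end{equation*}
  It agrees with $w$ at $(x,z)$.  It lies above $w$ at every neighbor of $(x,z)$, because $z' \geq |z| + 1$.  Estimating its three terms in order, we obtain
  \begin{equation*}
    \Delta w(x,z) \leq \Delta \tilde w(x,z) \leq 1 - 1 + 1 = 1. \qedhere
  \end{equation*}
\end{proof}

\section{Explicit Barrier}
\label{s.barrier}

\lref{monotone} bounds $u$ from below only in the cross-polytope $\{ |x|_1 < R \}$, which reaches the faces of the cube only at their centers.  In this section we spread the lower bound along the faces.  The barrier is a piecewise linear approximation of the harmonic polynomial $x_1 x_2 / m$.  It is modeled on the odometers of the Ford circles in \cite{Levine-Pegden-Smart-2}.

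\begin{definition}
  For an integer $m \geq 2$, define $o_m : \Z^2 \to \Z$ by
  \begin{equation*}
    o_m(m i + \alpha, m j + \beta) = m i j + j \alpha + i \beta + \min \{ \alpha, \beta \}
  \end{equation*}
  for integers $i, j$ and $0 \leq \alpha, \beta \leq m$.
\end{definition}

We call the set where $m$ divides $x_1$ or $x_2$ the grid, and the points of $m \Z^2$ its vertices.  The difference
\begin{equation*}
  r(x) = o_m(x) - \frac{x_1 x_2}{m} = \min \{ \alpha, \beta \} - \frac{\alpha \beta}{m}
\end{equation*}
vanishes when $\alpha$ or $\beta$ is $0$ or $m$, so the definition is consistent on the grid.  The function $r$ is $m \Z^2$-periodic and satisfies $0 \leq r \leq m/4$.

\begin{lemma}
  \label{l.barrier}
  The function $o_m$ is recurrent in $\Z^2$.
\end{lemma}

\begin{proof}
  We first compute $\Delta o_m = \Delta r$.  It is $0$ at the vertices.  At a grid site $(0,\beta)$ with $0 < \beta < m$, it is $(1 - \beta/m) + \beta/m = 1$, and the same value occurs at every grid site that is not a vertex.  Off the grid, it is $-2$ where $\alpha = \beta$ and $0$ elsewhere.  In particular, $o_m$ is stable.

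  Let $S$ be finite and non-empty.  If $S$ meets the grid, choose a grid site $x \in S$ with $x_1 + x_2$ largest.  If $x$ is a vertex, then $x + e_1$ and $x + e_2$ lie outside $S$.  If it is not, then $\Delta o_m(x) = 1$ and the next site along its grid line lies outside $S$.  Either way, $\Delta o_m(x) + \out_S(x) \geq 2$.

  If $S$ avoids the grid, choose $x \in S$ with $|\alpha - \beta|$ largest.  If $\alpha \neq \beta$, then $\Delta o_m(x) = 0$ and $\out_S(x) \geq 2$.  If $\alpha = \beta$, then $\Delta o_m(x) = -2$ and $\out_S(x) = 4$.
\end{proof}

Since $u^{(2)}$ is stable in the plane, we can compare it with $o_m$.

\begin{proposition}
  \label{p.lower}
  If $0 < \theta \leq \tfrac14$ and $R \geq 33 d \theta^{-2}$, then
  \begin{equation*}
    u^{(2)}(x) \geq \frac{\theta^3 R^2}{2000 d} \quad \mbox{whenever } |x_1| \leq (1 - \theta) R \mbox{ and } |x_2| \leq \tfrac12 R.
  \end{equation*}
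\end{proposition}

\begin{proof}
  Let $0 \leq t \leq R - 1$ and $z \in \Z^{d-2}$.  By \lref{monotone} and the Cauchy--Schwarz inequality,
  \begin{equation*}
    u(t,0,z) + \varphi(z) \geq \tfrac12 (R - 1 - t - |z|_1)_+^2 + \tfrac12 |z|^2 \geq \frac{(R - 1 - t)^2}{2d}.
  \end{equation*}
  Set $a = \lfloor (1 - \theta/2) R \rfloor$, so that $R - 1 - a \geq \theta R / 4$.  Then
  \begin{equation*}
    u^{(2)}(t,0) = u^{(2)}(0,t) \geq \frac{\theta^2 R^2}{32 d} \quad \mbox{for } 0 \leq t \leq a.
  \end{equation*}

  Let $m = \lceil 64 d \theta^{-2} \rceil \leq 65 d \theta^{-2}$ and $o(x) = o_m(a - x_1, a - x_2)$.  On the sides $\{ x_1 = a \}$ and $\{ x_2 = a \}$ of the square $[0,a]^2$ we have $o = 0$.  On the other two sides, the hypothesis on $R$ gives
  \begin{equation*}
    o \leq \frac{a^2}{m} + \frac{m}{4} \leq \frac{\theta^2 R^2}{64 d} + \frac{\theta^2 R^2}{64 d} \leq u^{(2)}.
  \end{equation*}
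  By Lemmas \ref{l.minimum}, \ref{l.convolution}, and \ref{l.barrier},
  \begin{equation*}
    u^{(2)}(x) \geq o(x) \geq \frac{(a - x_1)(a - x_2)}{m} \quad \mbox{in } [0,a]^2.
  \end{equation*}
  If $0 \leq x_1 \leq (1 - \theta) R$ and $0 \leq x_2 \leq R/2$, then $a - x_1 \geq \theta R / 4$ and $a - x_2 \geq R/4$.  The right-hand side is then at least $\theta^3 R^2 / (1040 d)$.  The other sign choices follow by symmetry.
\end{proof}

\section{Quantitative Flatness}
\label{s.flat}

We now verify the hypothesis of \lref{deadcore}.  The main step is to show that, at some macroscopic depth below a face, $u$ is not much larger than the one dimensional profile $q(R - x_1)$.  By \eref{upper}, the inf-convolution $u^{(1)}$ lies below this profile, so it is enough to locate a minimizer near the axis.  We do so by showing that a partial Legendre transform of $u^{(2)}$ is concave along the face.  For $d = 2$, Kalinin \cite{Kalinin} proved a related lower bound near the center of a face by a different argument.

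\begin{proposition}
  \label{p.flat}
  If $R \geq C d^4$, then there are integers $\rho$ and $\eta$ such that
  \begin{equation*}
    \max \{ 10^5, c d^{-4} R \} \leq \rho \leq R/2, \qquad 0 \leq \eta \leq \rho/3000,
  \end{equation*}
  and
  \begin{equation*}
    u(x) \leq q(R + \eta - x_1) \quad \mbox{whenever } x_1 \geq R - 2 \rho.
  \end{equation*}
\end{proposition}

\begin{proof}
  Set
  \begin{equation*}
    \theta = \frac{10^{-6}}{d} \quad \mbox{and} \quad p = \left\lfloor \frac{\theta^3 R}{4000 d} \right\rfloor.
  \end{equation*}
  For $C$ large, \pref{lower} applies, $p \geq 10^6$, and $c d^{-4} R \leq p \leq R/32$.

  Step 1.
  We study the function
  \begin{equation*}
    H(t) = \min_{x_1 \geq 0} \big( u^{(2)}(x_1,t) - p (R - x_1) \big).
  \end{equation*}
  It satisfies $-pR \leq H \leq 0$ on $\Z$, where the upper bound comes from $x_1 = R$.  Suppose $|t| \leq R/2$.  By \pref{lower}, the expression being minimized is positive for $0 \leq x_1 \leq (1 - \theta) R$.  So every minimizer has $x_1 > (1 - \theta) R$, and $H(t) \geq - p \theta R$.

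  At the largest minimizer, integrality gives $\Delta_1 u^{(2)}(x_1,t) \geq 1$.  Stability then forces $\Delta_2 u^{(2)}(x_1,t) \leq 0$, and hence $\Delta H(t) \leq 0$.  Thus $H$ is concave on $[-R/2,R/2]$ and takes values in $[-p \theta R, 0]$ there.  Comparing with the chord from $t - 1$ to $\lfloor R/2 \rfloor$, we get
  \begin{equation}
    \label{e.slope}
    H(t-1) - H(t) \leq 4 \theta p \quad \mbox{for } 1 \leq t \leq R/4.
  \end{equation}

  Step 2.
  Let $(x^*,z^*)$ minimize
  \begin{equation*}
    \Phi(x_1,z) = u(x_1,z) + \varphi(z) - p (R - x_1)
  \end{equation*}
  over $x_1 \geq 0$ and $z \in \Z^{d-1}$.  By symmetry, we may assume that all coordinates of $z^*$ are non-negative.  Using \eref{upper} at $R - p$,
  \begin{equation}
    \label{e.value}
    \Phi(x^*,z^*) \leq q(p) - p^2 = - q(p-1).
  \end{equation}

  We claim that $z^*$ is small.  Fix one of its coordinates, $t = z^*_i$.  Minimizing over the remaining variables first shows that $t$ minimizes $H + q(|\cdot|)$ over $\Z$, and that $H(t) + q(t) = \Phi(x^*,z^*) \leq 0$.  Hence $q(t) \leq pR$, and so $t \leq (2pR)^{1/2} \leq R/4$.  If $t \geq 1$, then comparison with $t - 1$ and \eref{slope} give
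  \begin{equation*}
    t = q(t) - q(t-1) \leq H(t-1) - H(t) \leq 4 \theta p.
  \end{equation*}
  Therefore $\zeta = |z^*|_1$ satisfies $\zeta \leq 4 d \theta p$.

  Step 3.
  We move the minimizer to the axis.  Let $y = R - x^* - \zeta$, so that $y \leq R$.  By \lref{monotone} and \eref{value},
  \begin{equation*}
    0 \leq u((R - y) e_1) \leq u(x^*,z^*) \leq p y - q(p-1) + p \zeta.
  \end{equation*}
  It follows that $y \geq \tfrac12 (p-1) - \zeta \geq p/4$.  Since
  \begin{equation*}
    q(y) - p y + q(p-1) = \tfrac12 (y - p)(y - p + 1) \geq 0
  \end{equation*}
  and $p \zeta \leq 64 d \theta y^2$, we obtain
  \begin{equation*}
    u((R - y) e_1) \leq q(y) + 10^{-4} y^2 \leq q(y + \eta), \quad \mbox{where } \eta = \lceil 10^{-4} y \rceil.
  \end{equation*}
  By monotonicity, $u(x) \leq q(R + \eta - x_1)$ on the whole hyperplane $\{ x_1 = R - y \}$.  \lref{least} extends this to $\{ x_1 > R - y \}$.  The proposition follows with $\rho = \lfloor y/2 \rfloor$.
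\end{proof}

We combine this with \lref{deadcore} to bound the first differences of $u$.

\begin{theorem}
  \label{t.derivative}
  There are universal constants $c, C > 0$ with the following property.  Suppose $R \geq C d^4$, and let $b = \lfloor (1 - c d^{-4}) R \rfloor$.  If $x \in \Z^d$, $i \neq j$, $|x_i| \geq b$, and $x_j \geq 0$, then
  \begin{equation*}
    0 \leq u(x) - u(x + e_j) \leq x_j + 1.
  \end{equation*}
\end{theorem}

\begin{proof}
  The lower bound is in \lref{monotone}.  For the upper bound we may assume that $i = 1$, $j = d$, and $x_1 \geq b$.  Take $\rho$ and $\eta$ from \pref{flat}, and put $a = R - \rho$.  Then
  \begin{equation}
    \label{e.crude}
    u \leq q(2 \rho + \eta) \leq 5 q(\rho) \quad \mbox{in } \{ x_1 \geq a - \rho \}.
  \end{equation}
  As in \lref{deadcore}, we write points as $(x,z) \in \Z^{d-1} \times \Z$.  Fix integers $0 \leq z < z'$ and let $t = z' - z$.

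  Step 1.
  We prove a Lipschitz estimate by reflection: if $t < \rho$, then
  \begin{equation}
    \label{e.lipschitz}
    u(x,z) - u(x,z') \leq 5 \rho t \quad \mbox{when } x_1 = a.
  \end{equation}
  Let $X = \{ (x, z' - \tau) : x_1 > a - \rho \mbox{ and } 0 < \tau < \rho \}$, and define $w \geq 0$ on $X \cup \partial X$ by
  \begin{equation*}
    w(x, z' - \tau) = u(x, z' + \tau) + 5 \big( q(a - x_1) + q(\rho) - q(\rho - \tau) \big).
  \end{equation*}
  The expression in parentheses has non-positive Laplacian in $X$, so $w$ is stable in $X$.  Where $\tau = 0$ we have $w \geq u$.  Where $\tau = \rho$ or $x_1 = a - \rho$, we have $w \geq 5 q(\rho) \geq u$ by \eref{crude}.  \lref{least} gives $u \leq w$ in $X$.  Now evaluate at $x_1 = a$ and $\tau = t$.  Since $u(x,z'+t) \leq u(x,z')$ and $q(\rho) - q(\rho - t) \leq \rho t$, we obtain \eref{lipschitz}.

  Step 2.
  We estimate the decrease of $F$ on the hyperplane $\{ x_1 = a \}$.  Since $q(z') - q(z) \geq t^2/2$,
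  \begin{equation*}
    F(x,z) - F(x,z') \leq u(x,z) - u(x,z') - \tfrac12 t^2.
  \end{equation*}
  If $t \leq \rho/20$, the right-hand side is at most $\rho^2/4$ by \eref{lipschitz}.  If $t > \rho/20$, then \pref{flat} and $u \geq 0$ bound it by
  \begin{equation*}
    q(\rho + \eta) - \frac{\rho^2}{800} \leq \tfrac12 (1.0004 \rho)^2 - \frac{\rho^2}{800} \leq \tfrac12 (0.9995 \rho)^2.
  \end{equation*}
  In both cases it is at most $q(b_0 - a)$, where
  \begin{equation*}
    b_0 = a + \lceil 0.9995 \rho \rceil \leq R - 0.0004 \rho.
  \end{equation*}
  By \lref{deadcore}, $F(x,\cdot)$ is non-decreasing whenever $x_1 \geq b_0$.  This says that $u(x,z) - u(x,z+1) \leq z + 1$ for all $z \geq 0$.  Since $\rho$ is at least a universal multiple of $d^{-4} R$, we have $b \geq b_0$ when $c$ is small enough.
\end{proof}

\section{Reduction of Dimension}

The main theorem now follows from \lref{convolution} and \tref{derivative}.

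\begin{proof}[Proof of \tref{main}]
  Take $c$, $C$, and $b$ from \tref{derivative}, so that $Q = \{ |x|_\infty \leq b \}$.  Let $x \in \Z^k$ with $|x|_\infty \geq b$.  Summing the upper bound of \tref{derivative} along a monotone path from $(x,0)$ to $(x,z)$ gives $u(x,z) + \varphi(z) \geq u(x,0)$ for all $z \in \Z^{d-k}$.  Thus
  \begin{equation}
    \label{e.identity}
    u^{(k)}(x) = u(x,0) \quad \mbox{whenever } |x|_\infty \geq b.
  \end{equation}
  This holds for every $1 \leq k \leq d$, the case $k = d$ being trivial.

  Step 1.
  We prove part (1).  A site outside $Q$ and all of its neighbors satisfy $|x|_\infty \geq b$.  So \eref{identity} and \lref{convolution} show that $v$ is stable in $\Z^k \setminus Q$.

  Let $w : \Z^k \to \N$ be any function that is stable in $\Z^k \setminus Q$ and agrees with $v$ on $Q$.  Extend it to $\Z^d$ so that it does not depend on $z$.  The extension is stable in $X = (\Z^k \setminus Q) \times \Z^{d-k}$.  On $\partial X$ we have $u(x,z) \leq v(x) = w(x)$ by monotonicity.  \lref{least} gives $u \leq w$ in $X$, and in particular $v \leq w$.

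  Applying this to the competitors $v - 1_S$ shows that $v$ is recurrent in $\{ v > 0 \} \setminus Q$.  Taking $S$ to be a single site shows that $s' \geq 0$ there.  The same bound is clear where $v = 0$.

  Step 2.
  We prove part (2).  Let $e$ be a coordinate vector of $\Z^{d-k}$ and set
  \begin{equation*}
    J = \{ x \in \Z^k : u(x,e) < u(x,0) \}.
  \end{equation*}
  By \tref{derivative}, $u(x,0) - u(x,e) = 1_J(x)$ when $|x|_\infty \geq b$.  By symmetry, for $x \notin Q$,
  \begin{equation*}
    s(x,0) = 2d - 2 + \Delta v(x) - 2(d-k) 1_J(x).
  \end{equation*}
  This is the formula for the heights.

  At a site outside $J \cup Q$, we have $\Delta(v - 1_J) \leq \Delta v \leq 1$.  It remains to treat $x \in J \setminus Q$.  For $y \in \Z^k$ and $t \geq 0$, let
  \begin{equation*}
    G(y,t) = u^{(k+1)}(y,t) + q(t).
  \end{equation*}
  Suppose $|y|_\infty \geq b$.  By \eref{identity} and \tref{derivative}, $G(y,\cdot)$ is non-decreasing, $G(y,0) = v(y)$, and $G(y,1) = v(y) + 1 - 1_J(y)$.  Let $t$ be the largest integer with $G(x,t) = v(x)$.  Then $t \geq 1$ because $x \in J$.  The second difference of $G(x,\cdot)$ at $t$ is at least $1$, so $\Delta_{k+1} u^{(k+1)}(x,t) \geq 0$.  Since $u^{(k+1)}$ is stable,
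  \begin{equation*}
    1 \geq \sum_{y \sim x} \big( G(y,t) - G(x,t) \big) \geq \Delta v(x) + \out_J(x) = \Delta (v - 1_J)(x).
  \end{equation*}

  Step 3.
  We prove part (3).  Let $V = u^{(k)}$ and $\mu = (1 - \Delta V) 1_Q$, which is non-negative by \lref{convolution}.  The toppling function $w$ of $2k - 2 + \mu$ is the least $w : \Z^k \to \N$ with $\Delta w + \mu \leq 1$.  In particular $w \leq V$.  Let $M = \max (V - w)$ and $\delta = R - b$.  By \eref{identity}, it is enough to show that $M \leq \delta$.

  We may assume $M > 0$.  The set $S$ on which the maximum is attained is finite and contained in $\{ V > 0 \}$, and
  \begin{equation*}
    \Delta V + \mu + \out_S \leq \Delta w + \mu \leq 1 \quad \mbox{on } S.
  \end{equation*}
  Since $v$ is recurrent in $\{ v > 0 \} \setminus Q$, the set $S$ must meet $Q$.  On $Q$ we have $\Delta V + \mu = 1$, so $\out_S = 0$ on $S \cap Q$.  As $Q$ is connected, $S$ contains $Q \cup \partial Q$.

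  We now pass to the axis.  Write $g(t) = u(t e_1)$.  From $w \geq V - M$ we get $w^{(1)} \geq u^{(1)} - M$.  For $t \in \{ b, b+1 \}$ we have $t e_1 \in S$, so \eref{identity} gives $w^{(1)}(t) \leq w(t e_1) = g(t) - M$ and $u^{(1)}(t) = g(t)$.  Hence
  \begin{equation*}
    w^{(1)}(t) = g(t) - M \quad \mbox{for } t \in \{ b, b + 1 \}.
  \end{equation*}
  By Step 1 with $k = 1$, the function $g$ is stable in $\{ t > b \}$ and recurrent in $\{ b < t < R \}$.  Testing recurrence on intervals shows that $\Delta g \in \{ 0, 1 \}$ on the latter set, and that the value $0$ occurs at most once.  Also $\Delta g(R) = g(R-1) = 1$.  Summing,
  \begin{equation*}
    w^{(1)}(b) - w^{(1)}(b+1) = g(b) - g(b+1) = \sum_{t = b+1}^R \Delta g(t) \geq \delta - 1.
  \end{equation*}
  The function $w^{(1)}$ is non-negative, and it is stable by \lref{convolution}.  Its successive decrements from $b$ are therefore at least $\delta - 1, \delta - 2, \dots, 1$, and so $w^{(1)}(b) \geq q(\delta - 1)$.  Since $g(b) \leq q(\delta)$ by \eref{upper} and \eref{identity}, we conclude that
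  \begin{equation*}
    M = g(b) - w^{(1)}(b) \leq q(\delta) - q(\delta - 1) = \delta. \qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  The inequality in part (2) locates $J$ in terms of the $k$-dimensional pile alone.  Run Dhar's burning procedure on $s'$, starting from the sites with $|x|_\infty \geq R$ and never burning $Q$.  A first site of $J$ to burn would satisfy $\Delta v + \out_J \geq 2$, which is impossible.  So $s(x,0) = s'(x) + 2(d-k)$ at every site that the fire reaches.
\end{remark}

\end{document}
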